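\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\newcommand{\til}{\widetilde}

\begin{document}

\title[The Weil-Petersson Virasoro-Bott group]{Three dimensional construction of the Weil-Petersson completion of the Virasoro-Bott group}
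\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Kim obtained the Virasoro-Bott group from smooth diffeomorphisms of the disc and a Wess-Zumino term, and predicted that their construction extends to the Weil-Petersson completion of $\Diff_+(S^1)$. We carry out this extension, using quasiconformal maps of finite energy in dimensions two and three. Their boundary values on the circle are exactly the Weil-Petersson homeomorphisms, all the integrals converge absolutely, and the Wess-Zumino term is a real number independent of the three dimensional extension. We compute the cocycle of the resulting group, and prove normality without using perfectness. We also show that the regularity is sharp: the extension does not continue, even as an extension of abstract groups, to the $p$-Weil-Petersson class for any $p>2$. Likewise the Godbillon-Vey class of $\Diff^2_+(S^1)$ does not extend to $\Diff_+^{1+\alpha}(S^1)$ for any $\alpha<1/2$.
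\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic central extension of a loop group can be built by passing from the circle to the disc, where there is an explicit $2$-cocycle, and from the disc to the ball, where the Wess-Zumino term trivializes this cocycle on the maps with trivial boundary value \cite{M}. Frenkel and Kim \cite{FK} found the counterpart of this procedure for $\Diff_+(S^1)$. For a map $g$ with Jacobian matrix $J(g)$ put $\theta(g)=J(g)^{-1}dJ(g)$. On the smooth diffeomorphisms of the unit disc $D^2$ that are radial near $S^1$, they consider
\begin{equation}\label{eq:FK}
\gamma(g,h)=3c_0\int_{D^2}\tr\big(\theta(g)\wedge\theta(h^{-1})\big),\qquad
\omega_0(h)=c_0\int\tr\big(\theta(\til h)^{\wedge3}\big).
\end{equation}
In the second formula $h$ is compactly supported, and $\til h$ is a three dimensional extension of $h$ which preserves the radial coordinate of the ball. The graph of $\omega_0$ is a normal subgroup of the central extension defined by $\gamma$, and the factor group is their model of the Virasoro-Bott group.

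The group $\Diff_+(S^1)$ has a natural completion, whose tangent vectors are the vector fields of Sobolev class $H^{3/2}$ \cite{TT} \cite{GR}. It is the Weil-Petersson class $\WP$. By a theorem of Shen \cite{Sh}, it consists of the absolutely continuous homeomorphisms whose derivative has its logarithm in $H^{1/2}$. The introduction of \cite{FK} predicts that the three dimensional construction extends to this completion, and \cite[\S2]{FK} asks for a proof of normality that does not use perfectness. We settle both points, and then show that the exponent defining $\WP$ cannot be improved.

We now describe the results. Say that a quasiconformal map in dimension $n$ has \emph{finite energy} if $\theta(g)\in L^n$. The finite energy self-maps of the disc form a group $\cQ$, which contains all orientation-preserving diffeomorphisms of the closed disc. \emph{Their boundary values are exactly the elements of $\WP$} (Prop.\ref{prop:jet}). Let $\cG\subset\cQ$ consist of the maps that are conformal on $S^1$, in the sense that the Beltrami coefficient $\mu=g_{\bar z}/g_z$ has zero boundary trace. Let $\cH\subset\cG$ consist of those that fix $S^1$ pointwise. Then
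$$\WP=\cG/\cH .$$
The radial condition of \cite{FK} has to be given up here, since finite energy maps satisfying it have bi-Lipschitz boundary values (Rem.\ref{rem:radial}).

The first integral in \eqref{eq:FK} converges absolutely on $\cQ$. As in the case of loop groups, we allow any invariant symmetric bilinear form, replacing $c_0\tr(XY)$ by $c_0\tr(XY)+c_1\tr X\tr Y$. Our model of the ball is the half-space $\HH^3$, which corresponds to the coordinates used in \cite{FK}. \emph{Every $h\in\cH$ has a finite energy extension $\til h$ to $\HH^3$ with bounded support, and every such extension gives the same real number $\omega_0(h)$}, namely
\begin{equation}\label{eq:local}
\omega_0(h)=6c_0\int_{D^2}\frac{\operatorname{Im}(\bar\mu\,d\mu)}{1-|\mu|^2}\wedge d\arg h_z
\end{equation}
(Prop.\ref{prop:WZ}). The extension need not preserve any foliation.

The main result, Thm.\ref{thm:main}, says that \emph{the graph $\iota(\cH)$ of $\omega_0$ is a normal subgroup of the central extension $\wh\cG$ defined by $\gamma$, and that
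$$\wh\WP:=\wh\cG/\iota(\cH)$$
is the central extension of $\WP$ by $\R$ with the cocycle}
$$-6(c_0+2c_1)\,B+6c_0\,E .$$
Here $B$ is the Bott-Thurston cocycle \cite{B}, read through the symplectic pairing of $H^{1/2}$, and $E$ represents a nonzero multiple of the Euler class. Every linear combination of $B$ and $E$ arises in this way. The group of Frenkel and Kim has the cocycle $-3c_0B+6c_0E$, so it is a dense subgroup of $\wh\WP$ when $c_1=-c_0/4$. If no boundary condition is imposed, the same construction gives a larger group, with a Heisenberg subgroup coming from the normal derivative.

It is natural to try next the groups $\WP_p$, $p>2$, for which $H^{1/2}$ is replaced by the larger space $W^{1/p,p}$. We prove in Thm.\ref{thm:sharp} that \emph{if the coefficient of $B$ is nonzero, then $\wh\WP$ is not the restriction of any central extension of $\WP_p$ by $\R$}. No continuity is assumed. The obstruction is already present on $\Diff^r_+(S^1)$ for each finite $r\ge2$, and it applies equally to $\Diff^{1+\alpha}_+(S^1)$ for every $\alpha<1/2$.

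Let us indicate what is due to others. Hurder and Katok \cite{HK} defined the Godbillon-Vey invariant in class $C^{1+\alpha}$, $\alpha>1/2$, by a duality pairing, and Tsuboi \cite{T3} enlarged its domain. Together with the quasisymmetric invariance of the pairing on $H^{1/2}$ \cite{NS}, this idea gives $B$ a meaning on $\WP$. Thus what we claim is the three dimensional construction, and not the mere existence of an extension of $\WP$. Obstructions in low regularity go back to Tsuboi \cite{T1} \cite{T2}, in whose work the exponent $1/2$ appears as the limit of continuity of the invariant. The survey \cite[\S10]{Na} records non-extendability for small $\alpha$. Another geometric construction of the smooth Virasoro groups is given in \cite{DLW}, and enlargements in other directions are studied in \cite{IKX} and \cite{MP}. Our extension operator is a variant of that of Beurling and Ahlfors \cite{BA}. See \cite{WM} and \cite{DMM} for other extensions of Weil-Petersson maps, and \cite{CF} for Beltrami coefficients in $W^{1,2}$.

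\section{Two general tools}

\subsection{Central extensions as factor groups, without perfectness}

For a $2$-cocycle $\gamma$ of a group $\cQ$, we write $\cQ\times_\gamma\R$ for $\cQ\times\R$ with the product $(g,a)(h,b)=(gh,a+b+\gamma(g,h))$.

\begin{lemma}\label{lem:factor}
Let $j:\cQ\to\cJ$ be a surjective homomorphism with kernel $\cH$, and let $\gamma$ be a $2$-cocycle of $\cQ$. Suppose that
\begin{equation}\label{eq:master}
\gamma(g,h)=\Omega(gh)-\Omega(g)-\Omega(h)+C(j(g),j(h)),\qquad\forall g,h\in\cQ,
\end{equation}
for real functions $\Omega$ and $C$ with $C(1,1)=0$. Then $C$ is a $2$-cocycle, and $(g,a)\mapsto(j(g),a-\Omega(g))$ is a surjective homomorphism $\cQ\times_\gamma\R\to\cJ\times_C\R$. Its kernel is the graph of $\Omega|_\cH$, which is therefore a normal subgroup.
\end{lemma}

\begin{proof}
The pullback of $C$ is a cocycle and $j$ is onto, so $C$ is a cocycle. Equation \eqref{eq:master} says that the map is multiplicative. The unit of the target is $(1,0)$.
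\end{proof}

\subsection{Mollification at the critical exponent}

For a function $U$ on $\R^d$ and a smooth kernel $k$ supported in the unit ball, put $(k*_tU)(x)=\int k(y)U(x-ty)\,dy$. Fix such a kernel $\varphi\ge0$, radial and of integral $1$, and write $U_t=\varphi*_tU$. Note that
\begin{equation}\label{eq:der}
t\,\partial_{x_i}(k*_tU)=(\partial_ik)*_tU,\qquad t\,\partial_t(k*_tU)=-\operatorname{div}(yk)*_tU,
\end{equation}
and that the kernels on the right have integral zero. Let $\epsilon(x,t)^2$ be the mean of $|U(y)-U(y')|^2$ over $y,y'$ in the ball $\mathbf B(x,t)$. We say that $U$ is \emph{VMO} if $\sup_x\epsilon(x,t)\to0$ as $t\to0$.

Part (c) below is the argument of Schoen and Uhlenbeck \cite{SU}; see also \cite{BN}.

\begin{lemma}\label{lem:moll}
{\rm(a)} Let $U$ be VMO. For small $t$, uniformly in $x$, one has $k*_tU=(\int k)U_t+O(\epsilon)$. If $U$ takes values in a set $\Sigma$ on at least half of $\mathbf B(x,t)$, then $\operatorname{dist}(U_t(x),\Sigma)=O(\epsilon)$. If $U=(u,A)$ with $u$ scalar and $A$ bounded, then
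\begin{equation}\label{eq:exp}
k*_t(e^uA)=e^{u_t}\Big(\big(\textstyle\int k\big)A_t+O(\epsilon)\Big).
\end{equation}

{\rm(b)} Let $n=d+1$ and $U\in W^{d/n,n}_{\rm loc}(\R^d)$. Suppose that $U$ is constant outside a compact set, or that $d=1$ and $U$ is periodic. Then $U$ is VMO and $\epsilon/t\in L^n(\{0<t<1\})$, the norm being taken over one period in the periodic case.

{\rm(c)} Let $d\ge2$ and $dU\in L^d(\R^d)$. Then $U$ is VMO. Suppose also that $U$ is constant outside a compact set, with values in a compact subset of an open set $O$. Then for small $t$ the maps $U_t$ take values in a fixed compact subset of $O$, and $\int U_t^*\zeta\to\int U^*\zeta$ for each smooth $d$-form $\zeta$ on $O$.
\end{lemma}

\begin{proof}
(a) The mean of $|U-U_t(x)|^2$ on $\mathbf B(x,t)$ is $O(\epsilon^2)$, which gives the first two claims. For small $t$ the BMO norm of $u$ on this ball is small. By the John-Nirenberg inequality, the mean of $e^{2|u-u_t(x)|}$ on it is then bounded. Now use Cauchy-Schwarz and
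$$|e^sA-A_t(x)|\le|A|\,|s|\,e^{|s|}+|A-A_t(x)|,\qquad s=u-u_t(x).$$

(b) The hypothesis says that $|U(y)-U(y')|^n|y-y'|^{-2d}$ is locally integrable. Jensen's inequality gives
$$\epsilon(x,t)^n\le Ct^{-2d}\iint_{\mathbf B(x,t)^2}|U(y)-U(y')|^n\,dy\,dy',$$
and this tends to $0$ uniformly. Multiply by $t^{-n}$ and integrate in $(x,t)$. The pair $(y,y')$ receives a weight at most $C\int_{|y-y'|/2}^\infty t^{-n-d}dt=C'|y-y'|^{-2d}$.

(c) The Poincar\'e inequality gives $\epsilon\le C\|dU\|_{L^d(\mathbf B(x,t))}$. The claim on the values follows from (a). Finally $dU_t\to dU$ in $L^d$, and $U_t\to U$ boundedly almost everywhere.
\end{proof}

\section{$2$d construction of $\WP$ using quasiconformal maps of the disc}

\subsection{Definition of the groups $\cQ$, $\cG$ and $\cH$}

For an orientation-preserving circle homeomorphism $f$ we write $f(e^{ix})=e^{iF(x)}$.

\begin{definition}
$\WP$ is the set of those $f$ for which $F$ is locally absolutely continuous and $\log F'\in H^{1/2}(S^1)$. For $p>2$ we define $\WP_p$ in the same way, with $W^{1/p,p}(S^1)$ in place of $H^{1/2}(S^1)$.
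\end{definition}

Let $\HH^n=\{(x,t):x\in\R^{n-1},\ t>0\}$. For an orientation-preserving quasiconformal map $g$ in dimension $n$ write
$$J(g)=e^{u_g}A_g,\qquad\det A_g=1 .$$
Quasiconformality means that $g\in W^{1,n}_{\rm loc}$ and that $A_g$, hence also $A_g^{-1}$, is bounded. We use the following standard facts \cite{V} \cite[Ch.14]{HKM}. Quasiconformal self-maps of a domain form a group, preserve null sets, and satisfy the change of variables formula. If $w\in W^{1,n}_{\rm loc}$, then $w\circ g\in W^{1,n}_{\rm loc}$, the chain rule holds, and $\|d(w\circ g)\|_{L^n}\le C_g\|dw\|_{L^n}$. Quasiconformal self-maps of a ball extend to homeomorphisms of its closure.

\begin{definition}[finite energy]
Let $M$ be $D^2$, $\R^2$ or $\HH^3$, and let $n=\dim M$. We denote by $\cQ(M)$ the set of orientation-preserving quasiconformal self-maps $g$ of $M$ which are the identity outside a bounded subset of $M$ and satisfy $u_g,\,A_g-I\in W^{1,n}(M)$. For such $g$,
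$$\theta(g)=J(g)^{-1}dJ(g)=du_g\,I+A_g^{-1}dA_g\in L^n(M).$$
We put $\cQ=\cQ(D^2)$; in this case the support condition is empty.
\end{definition}

Since $u_{gh}=u_g\circ h+u_h$ and $A_{gh}=(A_g\circ h)A_h$, with similar formulas for inverses, $\cQ(M)$ is a group. By Trudinger's inequality, all powers of $e^{u_g}$ are integrable on bounded sets. Hence $g\in W^{2,s}$ on bounded subsets of $M$ for every $s<n$. It follows that the boundary map of $g$ is weakly differentiable, and that its derivative is the tangential part of the trace of $e^{u_g}A_g$. From now on a Sobolev function and its trace have the same name.

Let $g\in\cQ$ have boundary value $f_g$, with lift $F_g$, and let $R_x$ be the rotation matrix of angle $x$. By the preceding paragraph $F_g$ is absolutely continuous, and $J(g)$ sends $ie^{ix}$ to $F_g'\,ie^{iF_g}$. Thus on $S^1$
\begin{equation}\label{eq:bdry}
A_g=R_{F_g(x)}\,T_g\,R_{-x},\qquad
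T_g=\begin{pmatrix}e^{-v_g}&0\\ \sigma_g&e^{v_g}\end{pmatrix},\qquad
\log F_g'=u_g+v_g .
\end{equation}
The traces of $A_g$ and $g$ belong to the algebra $H^{1/2}\cap L^\infty$. Therefore so do $T_g^{\pm1}$, $v_g$ and $\sigma_g$. As $u_g\in H^{1/2}$, we obtain $f_g\in\WP$. Also $F_g'\in L^2$, by the John-Nirenberg inequality, so that $F_g-x\in H^{1/2}\cap L^\infty$.

\begin{definition}
Let $\mathbb L\subset{\rm SL}(2,\R)$ be the group of lower triangular matrices with positive diagonal. Let $\cJ$ be the set of pairs $(f,T)$, where $f\in\WP$ and $T:S^1\to\mathbb L$ is bounded and of class $H^{1/2}$. Put $j(g)=(f_g,T_g)$ and
$$\cG=\{g\in\cQ:T_g=I\},\qquad\cH=\{g\in\cG:f_g=\id\}.$$
\end{definition}

\begin{proposition}\label{prop:jet}
The set $\cJ$ is a group under $(f_1,T_1)(f_2,T_2)=(f_1f_2,(T_1\circ f_2)T_2)$, and $j:\cQ\to\cJ$ is a surjective homomorphism with kernel $\cH$. In particular the set of boundary values of $\cQ$ is $\WP$, and $\cG/\cH\cong\WP$.
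\end{proposition}

The proof is given in \S\ref{subsec:jet}.

\subsection{Raising the dimension by one}

A single lemma serves both for $1$d$\to2$d and for $2$d$\to3$d.

\begin{lemma}\label{lem:ext}
Let $d=1$ and let $h$ be a lift of an element of $\WP$, or let $d=2$ and $h\in\cQ(\R^2)$. Write $J(h)=e^uA$ with $\det A=1$, and let $n=d+1$. Then $h$ extends to a quasiconformal diffeomorphism $G$ of $\HH^n$ which is the identity for large $t$, satisfies $\theta(G)\in L^n$, and has
$$J(G)|_{t=0}=e^u\operatorname{diag}(A,1).$$
For $d=1$ the map $G$ commutes with $x\mapsto x+2\pi$, and the norm is taken over a period. For $d=2$ one has $G\in\cQ(\HH^3)$.
\end{lemma}

\begin{proof}
Lem.\ref{lem:moll}(b) applies to $U=(u,A)$; for $d=2$ this uses the Sobolev embedding $W^{1,2}(\R^2)\subset W^{2/3,3}(\R^2)$. For small $t$ we take
\begin{equation}\label{eq:G}
G(x,t)=\big(h_t(x),\ t\,e^{u_t(x)}\big).
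\end{equation}
We have $D_xh_t=\varphi*_tJ(h)$ and $\partial_th_t=-\sum_i(y_i\varphi)*_t\partial_ih$. Let $\nabla$ denote the derivative in $(x,t)$. Then \eqref{eq:der} and Lem.\ref{lem:moll}(a) give
\begin{gather*}
e^{-u_t}D_xh_t=A_t+O(\epsilon),\qquad e^{-u_t}\partial_th_t=O(\epsilon),\qquad e^{-u_t}\nabla^2h_t=O(\epsilon/t),\\
\nabla u_t=O(\epsilon/t),\qquad\nabla^2u_t=O(\epsilon/t^2).
\end{gather*}
Consequently
$$J(G)=e^{u_t}\big(\operatorname{diag}(A_t,1)+O(\epsilon)\big),\qquad\nabla J(G)=e^{u_t}O(\epsilon/t).$$
The matrix $A_t$ is within $O(\epsilon)$ of a compact subset of ${\rm SL}(d,\R)$. So on a layer $0<t\le t_0$ the map \eqref{eq:G} has bounded distortion, and $\theta(G)=O(\epsilon/t)\in L^n$. The trace of $J(G)$ is as stated, since $U_t\to U$ almost everywhere.

It remains to find a diffeomorphism of $\HH^n$, with the required support and periodicity, which equals \eqref{eq:G} near $t=0$. For $0<t\le t_0$ the map $h_t$ is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. Continue this family smoothly to all $t>0$, so that $h_t=\id$ for large $t$. For $d=1$ use convex combinations. For $d=2$ use the connectedness of $\Diff_c(\R^2)$ \cite{Sm}. Put $L(x,t)=(h_t(x),t)$.

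The function $w(y,t)=u_t(h_t^{-1}(y))$ satisfies
$$t\,\partial_tw=t\,\partial_tu_t-t\,D_xu_t\,(D_xh_t)^{-1}\partial_th_t=O(\epsilon),$$
so we may assume that $|t\,\partial_tw|\le1/2$ for $t\le t_0$. Choose a smooth concave nondecreasing function $m(t)$, equal to $t$ near $0$ and constant for $t\ge t_0$. Choose a cutoff $\xi(t)$, equal to $1$ for $t\le t_0$ and to $0$ for large $t$, with $|t\xi'(t)|\sup|w(\cdot,m(t_0))|\le1/2$. Then $\til w(y,t)=\xi(t)w(y,m(t))$ satisfies $|t\,\partial_t\til w|\le1/2$ everywhere. Hence
\begin{equation}\label{eq:V}
V(y,t)=\big(y,\ t\,e^{\til w(y,t)}\big)
\end{equation}
is a diffeomorphism of $\HH^n$ which extends by the identity to the boundary. Take $G=V\circ L$.
\end{proof}

\subsection{Proof of Prop.\ref{prop:jet}}\label{subsec:jet}

For $h\in\cQ$ and $w\in W^{1,2}(D^2)$, the trace of $w\circ h$ is $w\circ f_h$. This is clear if $w$ is smooth up to the boundary. The general case follows by approximation, because $F_h'>0$ almost everywhere and so $f_h^{-1}$ preserves null sets. The chain rule now gives $T_{gh}=(T_g\circ f_h)T_h$. It is therefore enough to prove that $j$ is onto.

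Let $G$ be a periodic quasiconformal self-map of $\HH^2$, equal to the identity for large $t$, with $\theta(G)\in L^2$ over a period. Define $g(e^{i\zeta})=e^{iG(\zeta)}$, where $\zeta=x+it$. Then $g$ is the identity near $0$. Away from $0$, the matrices $J(g)$ and $J(G)$ differ by the conformal factors $ie^{iG}$ and $(ie^{i\zeta})^{-1}$, and $dG\in L^2$ there. So $g\in\cQ$, and $T_g$ is the trace of $A_G$ written in the basis $(-\partial_t,\partial_x)$.

Lem.\ref{lem:ext} thus realizes every pair $(f,I)$. Next let $v,\sigma\in H^{1/2}\cap L^\infty$, and consider for small $t$ the maps
$$(x,t)\mapsto\big(x,\ te^{-2v_t(x)}\big),\qquad(x,t)\mapsto\big(x-t\sigma_t(x),\ t\big).$$
Continue the first one as in \eqref{eq:V}. In the second one multiply $\sigma_t$ by a cutoff supported near $t=0$. The result is a diffeomorphism, because $t\,\partial_x\sigma_t=O(\epsilon)$. Both maps are bi-Lipschitz, and near $t=0$ their second derivatives are $O(\epsilon/t)\in L^2$. They realize $(\id,\operatorname{diag}(e^{-v},e^v))$ and $(\id,\left(\begin{smallmatrix}1&0\\ \sigma&1\end{smallmatrix}\right))$. Every element of $\cJ$ is a product of elements of these three kinds. \qed

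\section{The $2$-cocycle $\gamma$ of the finite energy group $\cQ$}

\subsection{Definition of $\gamma$}

Fix $c_0,c_1\in\R$.

\begin{definition}
For $g,h\in\cQ$ put
$$\gamma(g,h)=3\int_{D^2}\Big(c_0\tr\big(\theta(g)\wedge\theta(h^{-1})\big)+c_1\tr\theta(g)\wedge\tr\theta(h^{-1})\Big).$$
\end{definition}

The integral converges absolutely, by Cauchy-Schwarz. For matrix variables $X,Y$ let
$$\eta(X)=\tr\big((X^{-1}dX)^{\wedge3}\big),\qquad\Pi(X,Y)=-3\tr\big(X^{-1}dX\wedge dY\,Y^{-1}\big).$$
The Leibniz rule gives $\Pi(X,X^{-1})=0$ and
\begin{gather}
\Pi(X,Y)+\Pi(XY,Z)=\Pi(Y,Z)+\Pi(X,YZ),\label{eq:Pi}\\
d\Pi(X,Y)=\eta(XY)-\eta(X)-\eta(Y).\label{eq:PW}
\end{gather}
Equation \eqref{eq:PW} is the Polyakov-Wiegmann identity \cite{PW}. To check it, put $a=X^{-1}dX$ and $b=dY\,Y^{-1}$, and use $\eta(XY)=\tr(a+b)^{\wedge3}$, $da=-a\wedge a$, $db=b\wedge b$.

Pulling the integrand of $\gamma$ back by $h$, we find
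\begin{equation}\label{eq:gamma}
\gamma(g,h)=c_0\int_{D^2}\Pi(A_g\circ h,A_h)-6(c_0+2c_1)\int_{D^2}d(u_g\circ h)\wedge du_h .
\end{equation}
By \eqref{eq:Pi}, which also holds for the scalars $e^u$, and by a change of variables, $\gamma$ is a $2$-cocycle. We write $\wh\cQ=\cQ\times_\gamma\R$ and $\wh\cG=\cG\times_\gamma\R$.

\subsection{Reduction of $\gamma$ to the circle}

Write an element of ${\rm SL}(2,\R)$ as $\zeta\mapsto a\zeta+b\bar\zeta$, with $|a|^2-|b|^2=1$. Put
$$\beta=6\operatorname{Im}(\bar b\,db)\wedge d\arg a ,$$
and pull $\beta$ back to $\GL_+(2,\R)$ by $X\mapsto X/\sqrt{\det X}$.

\begin{lemma}\label{lem:beta}
One has $d\beta=\eta$ on $\GL_+(2,\R)$.
\end{lemma}

\begin{proof}
The form $\eta$ is unchanged when $X$ is multiplied by a positive function, so we may work on ${\rm SL}(2,\R)$. Let $b=b_1+ib_2$. Then $d\beta=12\,d\arg a\wedge db_1\wedge db_2$. This form is left invariant, being a constant multiple of the Euclidean volume form of $\mathbb C^2$ divided by $d(|a|^2-|b|^2)$. So it suffices to compare the two sides at the identity. There the three coordinate vectors are
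$$X_1=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\qquad X_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\qquad X_3=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),$$
and $\eta(X_1,X_2,X_3)=3\tr(X_1[X_2,X_3])=12$.
\end{proof}

The pairing $\langle v,w\rangle=\int_{S^1}v\,dw$ extends continuously to $H^{1/2}(S^1)$. It equals $\int_{D^2}dv\wedge dw$ for any $W^{1,2}$ extensions of $v$ and $w$. By Prop.\ref{prop:jet} and a change of variables, it is invariant under $\WP$.

\begin{definition}
For $f_1,f_2\in\WP$ let $\phi_i=F_i-x$ and
$$B(f_1,f_2)=\langle\log F_1'\circ f_2,\ \log F_2'\rangle,\qquad E(f_1,f_2)=\langle\phi_1\circ f_2,\ \phi_2\rangle .$$
For $(f_i,T_i)\in\cJ$ define $v_i$ and $u_i=\log F_i'-v_i$ as in \eqref{eq:bdry}, and let
\begin{equation}\label{eq:C}
C=-6(c_0+2c_1)\langle u_1\circ f_2,u_2\rangle-6c_0\langle v_1\circ f_2,v_2\rangle+6c_0E(f_1,f_2).
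\end{equation}
\end{definition}

With $\mathbf m(F)=\int_0^{2\pi}(F(x)-x)\,dx$, a substitution gives
\begin{equation}\label{eq:E}
E(f_1,f_2)=\mathbf m(F_1)+\mathbf m(F_2)-\mathbf m(F_1\circ F_2).
\end{equation}
As $\mathbf m(F+2\pi)=\mathbf m(F)+4\pi^2$, the cocycle $E$ represents $4\pi^2$ times the real Euler class, up to the sign convention for that class.

\begin{proposition}\label{prop:master}
There is a function $\Omega:\cQ\to\R$ such that \eqref{eq:master} holds with $C$ given by \eqref{eq:C}, and such that $\Omega(g)=c_0\int_{D^2}A_g^*\beta$ for all $g\in\cG$.
\end{proposition}

\subsection{Proof of Prop.\ref{prop:master}}

By \eqref{eq:PW} and Lem.\ref{lem:beta}, the form
$$\Xi=\Pi(X,Y)-\beta(XY)+\beta(X)+\beta(Y)$$
on $\GL_+(2,\R)^2$ is closed. We first compute it on matrices of the shape \eqref{eq:bdry}.

Let $P=S^1\times\mathbb L\times S^1$ and $\pi(y,T,x)=R_yTR_{-x}$. Put
$$\beta_0=\Pi(R_y,T)+\Pi(R_yT,R_{-x}).$$
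The form $\eta$ vanishes on ${\rm SO}(2)$ and on $\mathbb L$ for reasons of dimension, so $d\beta_0=\pi^*\eta$ by \eqref{eq:PW}. On the torus $\{T=I\}$ one has $\pi^*\beta=0$ and $\beta_0=-6\,dy\wedge dx$. This torus is a deformation retract of $P$. Hence there is a smooth $1$-form $\nu$ on $P$, with zero pullback to the torus, such that
\begin{equation}\label{eq:nu}
\pi^*\beta=\beta_0+6\,dy\wedge dx+d\nu .
\end{equation}

Let $P_2$ be the manifold of tuples $(x_2,T_1,x_1,T_2,x_0)$, with $x_i\in S^1$ and $T_i\in\mathbb L$. It has three maps to $P$,
$$p_1=(x_2,T_1,x_1),\qquad p_2=(x_1,T_2,x_0),\qquad p_{12}=(x_2,T_1T_2,x_0).$$
Put $\Delta=p_{12}^*-p_1^*-p_2^*$, $X=\pi p_1$ and $Y=\pi p_2$. By \eqref{eq:Pi}, the pairs formed by a matrix function and a $2$-form make up a group, with product $(X,a)(Y,b)=(XY,a+b+\Pi(X,Y))$. In this group
$$(R_y,0)(T,0)(R_x,0)^{-1}=(\pi,\beta_0).$$
Multiply the pullbacks of this identity by $p_1$ and by $p_2$. The middle rotations cancel, and we obtain $\Pi(X,Y)=\Delta\beta_0+\Pi(T_1,T_2)$. Since the $T_i$ are triangular, $\Pi(T_1,T_2)=-6\,dv_1\wedge dv_2$. Together with \eqref{eq:nu}, this gives on $P_2$
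\begin{equation}\label{eq:Xi}
\Xi=-6\,dv_1\wedge dv_2+6\,d(x_2-x_1)\wedge d(x_1-x_0)-d\Delta\nu .
\end{equation}

Fix an expression of $\nu$ as a finite sum $\sum a_i\,db_i$ with $a_i,b_i\in C^\infty(P)$. For a bounded $H^{1/2}$ loop $\ell$ in $P$ put $\int_\ell\nu=\sum\langle a_i\circ\ell,b_i\circ\ell\rangle$. This number is unchanged when $\ell$ is reparametrized by an element of $\WP$. By density of smooth functions, Stokes' formula holds for bounded $W^{1,2}$ maps from an annulus to $P$. Define
$$\Omega(g)=c_0\Big(\int_{D^2}A_g^*\beta-\int_{\ell_g}\nu\Big),\qquad\ell_g(x)=(F_g(x),T_g(x),x).$$
If $g\in\cG$, extend $F_g-x$ to a $W^{1,2}$ function on an annulus, vanishing on the other boundary circle. This joins $\ell_g$ to $\ell_{\id}$ inside the torus, so $\int_{\ell_g}\nu=0$.

Now let $g,h\in\cQ$, and consider the loop $(F_g\circ F_h,\,T_g\circ f_h,\,F_h,\,T_h,\,x)$ in $P_2$. We extend it to the annulus $1\le|z|\le2$. For this we put $x_0=\arg z$, and extend the six real functions $x_2-x_1$, $x_1-x_0$, $v_i$, $\sigma_i$ to bounded $W^{1,2}$ functions vanishing near $|z|=2$. Let $U$ equal $(A_g\circ h,A_h)$ on the disc, $(X,Y)$ on the annulus, and $(I,I)$ outside.

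The traces match, so Lem.\ref{lem:moll}(c) applies to $U$. As $\Xi$ is closed and $\pi_2(\GL_+(2,\R)^2)=0$, we get $\int_{\R^2}U^*\Xi=0$. Evaluate the part over the annulus by \eqref{eq:Xi} and Stokes' formula. The outer circle contributes nothing, and therefore
$$\int_{D^2}U^*\Xi=-6\langle v_g\circ f_h,v_h\rangle+6E(f_g,f_h)-\int_{\ell_{gh}}\nu+\int_{\ell_g}\nu+\int_{\ell_h}\nu .$$
Finally $\int_{D^2}(A_g\circ h)^*\beta=\int_{D^2}A_g^*\beta$. Substitution in \eqref{eq:gamma} yields \eqref{eq:master}. \qed

\section{$3$d construction of the $1$-cochain $\omega_0$ of $\cH$}

\subsection{The Wess-Zumino term of a finite energy map}

We orient $\HH^3$ so that its boundary $\R^2$ has the usual orientation. If $h\in\cH$, then $u_h$ and $A_h-I$ have zero trace, by \eqref{eq:bdry}. So $h$, extended by the identity, belongs to $\cQ(\R^2)$. By Lem.\ref{lem:ext} it has an extension in $\cQ(\HH^3)$.

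\begin{definition}
For $G\in\cQ(\HH^3)$ let $W(G)=\int_{\HH^3}\tr(\theta(G)^{\wedge3})$, an absolutely convergent integral. For $h\in\cH$ let $\omega_0(h)=c_0W(\til h)$, where $\til h\in\cQ(\HH^3)$ is any extension of $h$.
\end{definition}

\begin{proposition}\label{prop:WZ}
If $G\in\cQ(\HH^3)$ has boundary value $h\in\cQ(\R^2)$, then
$$W(G)=\int_{\R^2}A_h^*\beta .$$
In particular $\omega_0$ is well defined, and $\omega_0=\Omega|_\cH$.
\end{proposition}

Putting $b=\mu a$ in the definition of $\beta$ gives \eqref{eq:local}. If $J(G)$ were replaced by an arbitrary matrix function, the two sides could differ by a period of $\eta$ on $\pi_3(\GL_+(3,\R))=\Z$. We shall see that this period is governed by the gradient of the last component of $G$, and that it vanishes.

\subsection{Proof of Prop.\ref{prop:WZ}: the winding number is zero}

The topological input is the connectedness of $\Diff_c(\R^2)$ and of $\Diff_c(\R^3)$, due to Smale \cite{Sm} and Cerf \cite{Ce}. We use it in the following form, where $e_3=(0,0,1)$.

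\begin{lemma}\label{lem:cerf}
Let $\tau$ be a smooth function on the closed half-space, without critical points, equal to $0$ on the boundary and to $t$ outside a compact set. Extend $\nabla\tau/|\nabla\tau|$ by $e_3$ to $S^3=\R^3\cup\{\infty\}$. The resulting map $S^3\to S^2$ is null-homotopic.
\end{lemma}

\begin{proof}
The field $\nabla\tau/|\nabla\tau|^2$ points inward along the boundary, and equals $\partial_t$ outside a compact set. Its forward orbits are complete. Its backward orbits reach the boundary, since $\tau$ is bounded below. Its flow from the boundary is thus a diffeomorphism $\Psi$ of the closed half-space with $\tau\circ\Psi=t$.

The map $\Psi$ is the identity for large $|x|$. For large $t$ it has the form $(k(x),t)$ with $k\in\Diff_c(\R^2)$. By Smale's theorem we can compose it on the right with a map $(k_t^{-1}(x),t)$ so as to make it compactly supported. Hence $\tau=t\circ\Phi$ for a compactly supported diffeomorphism $\Phi$ of the closed half-space.

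By Smale's theorem again, and the uniqueness of collars, $\Phi$ is isotopic to a map supported in the open half-space. By Cerf's theorem this map is isotopic to the identity. If $\Phi_s$ is the whole compactly supported isotopy, the normalized gradients of $t\circ\Phi_s$ give the homotopy. They are equal to $e_3$ along the boundary.
\end{proof}

\begin{proof}[Proof of Prop.\ref{prop:WZ}]
Write $A=A_h$. Let $\mathbb P\subset\GL_+(3,\R)$ be the subgroup of matrices whose last row is a positive multiple of $e_3$. It is homotopy equivalent to a circle. The trace of $A_G$ has the form
$$\begin{pmatrix}e^{-\lambda/2}A&c\\0&e^{\lambda}\end{pmatrix}\in\mathbb P,$$
where $\lambda$ and $c$ are bounded, compactly supported, and of class $W^{2/3,3}$. For small $t$ define $Z(\cdot,t)$ by the same formula, with $A_t,\lambda_t,c_t$ in place of $A,\lambda,c$. Since $\pi_2(\mathbb P)=0$, we can continue $Z$ to a smooth map $\HH^3\to\mathbb P$ equal to $I$ outside a bounded set. By Lem.\ref{lem:moll}(a,b), $Z$ takes values in a compact subset of $\mathbb P$, and $dZ\in L^3$.

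On $\mathbb P$ the form $\eta$ is pulled back from the upper left $2\times2$ block. Stokes' theorem, Lem.\ref{lem:beta} and Lem.\ref{lem:moll}(c) give
$$\int_{\HH^3}Z^*\eta=\lim_{t\to0}\int_{\R^2}A_t^*\beta=\int_{\R^2}A^*\beta .$$
Let $Y(x,t)$ be $A_G(x,t)$ for $t>0$ and $Z(x,-t)$ for $t<0$. Then $Y-I\in W^{1,3}(\R^3)$, and
$$W(G)-\int_{\R^2}A^*\beta=\int_{\R^3}Y^*\eta=\lim_{\delta\to0}\int_{\R^3}Y_\delta^*\eta ,$$
where the subscript $\delta$ denotes mollification in $\R^3$. The form $\eta$ is closed, so it suffices to show that $Y_\delta:S^3\to\GL_+(3,\R)$ is null-homotopic for small $\delta$.

Taking the direction of the last row is a fibration $\GL_+(3,\R)\to S^2$ with fibre $\mathbb P$. As $\pi_3(\mathbb P)=0$, it is injective on $\pi_3$. Let $\mathbf r$ be the last row of $Y$. Then $|\mathbf r_\delta|$ is bounded below, and we have to prove that $\mathbf r_\delta/|\mathbf r_\delta|$ is null-homotopic.

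Let $\tau$ be the last component of $G$, extended to $\R^3$ as an odd function of $t$. Then $\nabla\tau=e^{\til u}\,\til{\mathbf r}$. Here $\til u$ is the even extension of $u_G$. The vector $\til{\mathbf r}$ equals $\mathbf r$ for $t>0$, its third component is even, and its first two components are odd. These two components have zero trace, so $d\til u$ and $d\til{\mathbf r}$ belong to $L^3(\R^3)$. By \eqref{eq:exp},
$$\nabla\tau_\delta=e^{\til u_\delta}\big(\til{\mathbf r}_\delta+o(1)\big)$$
uniformly as $\delta\to0$.

The VMO function $\til{\mathbf r}-\mathbf r$ vanishes on at least half of any ball centred in $\{t\ge0\}$. By Lem.\ref{lem:moll}(a), $\til{\mathbf r}_\delta=\mathbf r_\delta+o(1)$ there. So on $\{t\ge0\}$ the gradient of $\tau_\delta$ does not vanish, and its direction is uniformly close to that of $\mathbf r_\delta$. Likewise, on $\{t\le0\}$ the direction of $\mathbf r_\delta$ is uniformly close to $e_3$, since $Z$ takes values in $\mathbb P$. The function $\tau_\delta$ is odd in $t$ and equals $t$ outside a compact set. Thus $\mathbf r_\delta/|\mathbf r_\delta|$ is uniformly close to a map which is null-homotopic by Lem.\ref{lem:cerf}.
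\end{proof}

\section{The central extensions of $\WP$ and of $\cJ$}

\begin{theorem}\label{thm:main}
For all $c_0,c_1\in\R$, the map $\iota(h)=(h,\omega_0(h))$ embeds $\cH$ as a normal subgroup of $\wh\cQ$, and so of $\wh\cG$. The factor group $\wh\WP=\wh\cG/\iota(\cH)$ is a central extension of $\WP$ by $\R$. The map
$$(g,a)\longmapsto\Big(f_g,\ a-c_0\int_{D^2}A_g^*\beta\Big)$$
identifies it with the extension defined by the cocycle
$$-6(c_0+2c_1)B+6c_0E .$$
Moreover $\wh\cQ/\iota(\cH)\cong\cJ\times_C\R$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:jet} and \ref{prop:master}, Lem.\ref{lem:factor} applies to $\cQ$ and to $\cG$. By Prop.\ref{prop:WZ}, the graph of $\Omega|_\cH$ is $\iota(\cH)$. On $\cG$ one has $v=0$ and $u=\log F'$ in \eqref{eq:C}.
\end{proof}

Give $\WP$ the topology of uniform convergence of $f$ together with $H^{1/2}$ convergence of $\log F'$. It is then a topological group \cite{TT} \cite{Sh}. The cocycle $B(f_1,f_2)=\langle\log(F_1\circ F_2)',\log F_2'\rangle$ is continuous, and so is $E$ by \eqref{eq:E}. Hence $\wh\WP\cong\WP\times\R$ is a topological group.

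\begin{corollary}
The group constructed in \cite{FK} with the constant $c_0$ is the extension of $\Diff_+(S^1)$ with the cocycle $-3c_0B+6c_0E$. It is a dense subgroup of the group $\wh\WP$ with the constants $(c_0,-c_0/4)$.
\end{corollary}

\begin{proof}
The disc group of \cite{FK} lies in $\cQ$. Its intersection with $\cH$ is its boundary-trivial subgroup, and its cocycle is our $\gamma$ with $c_1=0$. The cochain $\omega_0$ of \cite{FK} is the restriction of ours. Indeed it may be computed from a layered extension with compact support which is the identity near the centre of the ball. Such a map belongs to $\cQ(\HH^3)$ once the radial coordinate is written as $1-t$.

For a radial map, $u=v=\frac12\log F'$. Then \eqref{eq:C} with $c_1=0$ becomes $-3c_0B+6c_0E$. This is also the cocycle of Thm.\ref{thm:main} for $c_1=-c_0/4$. For density, mollify $\log F'$ and add the constant which makes the integral of its exponential equal to $2\pi$.
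\end{proof}

Differentiating $-3c_0B+6c_0E$ gives $-6c_0\int(v'w''-2vw')\,dx$, which agrees with the Lie algebra computation in \cite[\S6]{FK}.

\begin{remark}[the radial condition]\label{rem:radial}
Suppose that $g\in\cQ$ is radial on $S^1$ to first order, so that $J(g)$ sends the unit normal to the unit normal. Then $u_g=v_g$, and $\log F_g'=2v_g$ is bounded. But $\WP$ contains maps that are not Lipschitz \cite{Sh}. So, within $\cQ$, the boundary condition of \cite{FK} cannot reach all of $\WP$.
\end{remark}

\begin{remark}[the Heisenberg subgroup]
On the abelian subgroup $\{f=\id,\ \sigma=0\}$ of $\cJ$, the cocycle \eqref{eq:C} is $-12(c_0+c_1)\langle v_1,v_2\rangle$. For $c_0+c_1\ne0$ it defines a Heisenberg group. In that case $\iota$ does not extend to a homomorphic section over the group of all elements of $\cQ$ that fix $S^1$ pointwise. Some boundary condition is therefore needed.
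\end{remark}

\section{Non-existence of the extension beyond $\WP$}

\subsection{Statement, and a self-similar family of homeomorphisms}

\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be a group of orientation-preserving circle homeomorphisms. Suppose that $\Gamma$ contains $\bigcap_{p>2}\WP_p$, or that it contains $\Diff_+^{1+\alpha}(S^1)$ for some $0<\alpha<1/2$. Let $r\ge2$ be an integer, and let $a,b\in\R$ with $a\ne0$. Then no central extension of the abstract group $\Gamma$ by $\R$ restricts on $\Diff^r_+(S^1)$ to the extension defined by $aB+bE$.

In particular, if $c_0+2c_1\ne0$, then $\wh\WP$ is not the restriction of a central extension of $\WP_p$ by $\R$ for any $p>2$.
\end{theorem}

\begin{remark}
We do not treat $\alpha=1/2$, nor do we prove the statement for $r=\infty$. For continuous cocycles the latter case follows: one that equals $aB+bE$ on smooth diffeomorphisms does so on $\Diff^2_+(S^1)$ by density.
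\end{remark}

The proof is by infinite repetition, in the spirit of Mather \cite{Ma} and Tsuboi \cite{T1}. We take $4^k$ copies of a diffeomorphism of size $2^{-k}$, so that all levels $k$ contribute about equally to $B$. An extension to $\Gamma$ would give the sum of these contributions a finite value unchanged by the addition of one more level.

Suppose that such an extension $\wh\Gamma$ exists. We write the action of its central subgroup $\R$ additively. Regard $(0,1)$ as an arc of the circle. By \eqref{eq:E}, $E$ is a coboundary on $\Diff^r_c((0,1))$. After rescaling $\R$ we thus have a section $s$ over this group with
$$s(f)s(g)=s(fg)+B(f,g).$$
Write $\|f\|_l=\|f-\id\|_{C^l}$ and $[f,g]=fgf^{-1}g^{-1}$. The symbol $\Diff_c$ refers to smooth maps. For an open interval $I$, the group $\Diff_c(I)$ is perfect \cite{Th}.

Choose $\varrho\in(1/8,1/4)$, with $\varrho^\alpha\ge1/2$ in the H\"older case. Let $S_1,\dots,S_4$ be affine maps of slope $\varrho$ which send $[0,1]$ onto disjoint subintervals of $(0,1)$. Let $I$ be an open interval whose closure lies in $(0,1)$ and misses these subintervals. The intervals $S_{i_1}\cdots S_{i_k}(I)$, $k\ge0$, are disjoint; we call $k$ the level.

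For a sequence $\mathbf g=(g_k)_{k\ge0}$ in $\Diff_c(I)$, let $\rho(\mathbf g)$ act as the affine copy of $g_k$ on each of the $4^k$ intervals of level $k$, and as the identity elsewhere. Then $\rho$ is a homomorphism. Let $N$ be the group of sequences with $\|g_k\|_r=O(8^{-rk})$.

\begin{lemma}\label{lem:rho}
If $\|g_k\|_2=O(2^{-k})$, then $\rho(\mathbf g)\in\Gamma$. If $\mathbf g,\mathbf h\in N$, then $\rho(\mathbf g),\rho(\mathbf h)\in\Diff^r_c((0,1))$, and
$$B(\rho(\mathbf g),\rho(\mathbf h))=\sum_k4^kB(g_k,h_k).$$
\end{lemma}

\begin{proof}
In the first case $\rho(\mathbf g)$ is $C^1$, and $\log\rho(\mathbf g)'$ is a sum of disjointly supported copies of the functions $\log g_k'$. At most two of the summands distinguish any given pair of points. The integral $\iint|u(x)-u(y)|^p|x-y|^{-2}dx\,dy$ is affinely invariant. For the sum it is therefore $O(\sum4^k2^{-kp})$, which is finite for $p>2$. The $\alpha$-H\"older seminorms of the summands are $O(2^{-k}\varrho^{-\alpha k})=O(1)$, so the sum is $\alpha$-H\"older.

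In the second case the copies of level $k$ have $C^r$ size $O(\varrho^{(1-r)k}8^{-rk})=O(8^{-k})$. The formula holds because $B$ is local and affinely invariant.
\end{proof}

Choose $v_1,\dots,v_4\in C_c^\infty(I)$, regarded as vector fields, with
\begin{equation}\label{eq:fields}
[v_1,v_2]+[v_3,v_4]=0,\qquad\int(v_1'v_2''+v_3'v_4'')\ne0 .
\end{equation}
To do so, take any $v_1\ne0$. The functions $v_1'$ and $v_1'''$ are linearly independent, so there is $v_2$ with $\int v_1v_2'=0$ and $\int v_1'v_2''\ne0$. Then $v_1v_2'-v_1'v_2=-v_4'$ for some $v_4\in C^\infty_c(I)$. Take $v_3=1$ near the support of $v_4$.

Let $\mathbf F$ be the free group on $a_1,\dots,a_4$, with lower central series $\mathbf F=\mathbf F_1\supset\mathbf F_2\supset\cdots$. For $w\in\mathbf F$, let $w_\varepsilon\in\Diff_c(I)$ be the value of $w$ at $a_i=\exp(\varepsilon v_i)$. Put $\mathbf w=(w_{2^{-k}})_{k\ge0}$ and $\rho(w)=\rho(\mathbf w)\in\Gamma$. If $w\in\mathbf F_m$, then $w_\varepsilon=\id+O(\varepsilon^m)$ in every $C^l$ norm.

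Let $\kappa$ be the endomorphism $a_i\mapsto a_i^2$ of $\mathbf F$. It satisfies $(\kappa w)_\varepsilon=w_{2\varepsilon}$, and it acts on $\mathbf F_m/\mathbf F_{m+1}$ as multiplication by $2^m$. The subgroup
$$\mathbf R=\{w\in\mathbf F_2:\ w_\varepsilon=\id+O(\varepsilon^{3r})\}$$
is normal and $\kappa$-invariant, and contains $\mathbf F_{3r}$. For $w\in\mathbf R$ we have $\mathbf w\in N$.

\subsection{Proof of Thm.\ref{thm:sharp}}

A word $w\in\mathbf F_2$ can be evaluated on lifts to $\wh\Gamma$, and the result does not depend on the lifts. Define $\psi_\varepsilon(w)\in\R$ by saying that the value of $w$ on lifts of the $\exp(\varepsilon v_i)$ is $s(w_\varepsilon)+\psi_\varepsilon(w)$. This number is a finite sum of terms $B(w'_\varepsilon,w''_\varepsilon)$ with $w',w''\in\mathbf F$. Taylor expansion gives
$$\psi_\varepsilon(w)=\varepsilon^2q(w)+O(\varepsilon^3),$$
where $q(w)$ is the value of $w$ in the central extension of the abelian group $C_c^\infty(I)$ by the cocycle $\int v'\til v''$. So $q:\mathbf F_2\to\R$ is a homomorphism, with
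$$q([a_i,a_j])=2\int v_i'v_j'',\qquad q|_{\mathbf F_3}=0,\qquad q\circ\kappa=4q .$$

For $w\in\mathbf R$, write the value of $w$ on lifts of the $\rho(a_i)$ as $s(\rho(w))+\psi(w)$, and put
$$\chi(w)=\psi(w)-\sum_{k\ge0}\big(4^k\psi_{2^{-k}}(w)-q(w)\big).$$
The series converges. We have $\psi(ww')=\psi(w)+\psi(w')+B(\rho(w),\rho(w'))$, and a similar identity for each $\psi_\varepsilon$. By Lem.\ref{lem:rho}, $\chi:\mathbf R\to\R$ is a homomorphism. We need two properties of it, which are proved in \S\ref{subsec:scale} and \S\ref{subsec:deep}.

\begin{lemma}\label{lem:scale}
One has $\chi(\kappa w)=4\chi(w)+4q(w)$ for all $w\in\mathbf R$.
\end{lemma}

\begin{lemma}\label{lem:deep}
$\chi$ vanishes on $\mathbf F_m$ for all large $m$.
\end{lemma}

\begin{proof}[Proof of Thm.\ref{thm:sharp}, using Lemmas \ref{lem:scale} and \ref{lem:deep}]
Suppose that $\chi$ vanishes on $\mathbf R\cap\mathbf F_{m+1}$, and let $w\in\mathbf R\cap\mathbf F_m$. Then $\kappa(w)w^{-2^m}\in\mathbf R\cap\mathbf F_{m+1}$, so
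$$(2^m-4)\,\chi(w)=4q(w).$$
For $m\ge3$ this gives $\chi(w)=0$. By descending induction, $\chi$ vanishes on $\mathbf R\cap\mathbf F_3$. The case $m=2$ now shows that $q$ vanishes on $\mathbf R$.

On the other hand, by \eqref{eq:fields} the word $w=[a_1,a_2][a_3,a_4]$ has $w_\varepsilon=\id+O(\varepsilon^3)$ and $q(w)\ne0$. If $w\in\mathbf F_2$ satisfies $w_\varepsilon=\id+O(\varepsilon^m)$ with $m\ge3$, then $w'=\kappa(w)w^{-2^m}$ satisfies
$$w'_\varepsilon=\id+O(\varepsilon^{m+1}),\qquad q(w')=(4-2^m)\,q(w).$$
After finitely many such steps we reach an element of $\mathbf R$ on which $q$ is nonzero. This is a contradiction.
\end{proof}

\subsection{Proof of Lem.\ref{lem:scale}: self-similarity}\label{subsec:scale}

Choose $\til S_i\in\Diff_c((0,1))$ equal to $S_i$ on an open interval which contains $\overline I$ and all the $S_j([0,1])$. For each generator $a_n$,
\begin{equation}\label{eq:self}
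\rho(a_n)^2=\exp(2v_n)\prod_{i=1}^4\til S_i\,\rho(a_n)\,\til S_i^{-1}.
\end{equation}
The five factors are supported in the disjoint intervals $I$ and $J_i=S_i((0,1))$.

We claim that lifts of factors belonging to different intervals commute, even for different $n$. Let $y\in\Gamma$ be the identity on $J_i$. The commutator of lifts of $x$ and $y$ defines a homomorphism $x\mapsto\lambda(x)\in\R$ on the elements of $\Gamma$ with compact support in $J_i$. It vanishes on the perfect group $\Diff_c(J_i)$. Transport \eqref{eq:self} to $J_i$ by $S_i$, and apply $\lambda$. For $x=\til S_i\rho(a_n)\til S_i^{-1}$ we get $2\lambda(x)=4\lambda(x)$. So $\lambda(x)=0$, which proves the claim.

Let $w\in\mathbf R$ and $f=\rho(w)$. Since $\til S_i$ is affine on an interval containing the support of $f$, we have $B(\til S_i,f)=B(\til S_if\til S_i^{-1},\til S_i)=0$. Hence $s(\til S_i)s(f)s(\til S_i)^{-1}=s(\til S_if\til S_i^{-1})$. Also $s$ is multiplicative on maps with disjoint supports. Evaluating $w$ on lifts of both sides of \eqref{eq:self}, we thus find
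$$\psi(\kappa w)=\psi_2(w)+4\psi(w).$$
As $\psi_\varepsilon(\kappa w)=\psi_{2\varepsilon}(w)$, the series in $\chi(\kappa w)$ equals $\psi_2(w)-4q(w)$ plus four times the series in $\chi(w)$. Subtracting gives the lemma. \qed

\subsection{Proof of Lem.\ref{lem:deep}: small commutators}\label{subsec:deep}

Let $\mathsf T^c$ be the translation of $\R$ by $c$, and let $\mathsf T=\mathsf T^1$. Call a diffeomorphism periodic if it commutes with $\mathsf T$. Fix a Diophantine number $\vartheta$. We use Herman's local conjugacy theorem \cite[Annexe]{He}: every smooth periodic diffeomorphism $M$ near the identity can be written as
$$M=\mathsf T^\lambda\,[g,\mathsf T^\vartheta]$$
with $g$ smooth and periodic, where $(\lambda,g)$ depends smoothly on $M$ and equals $(0,\id)$ for $M=\id$. In particular there is $l\ge r$ such that $|\lambda|+\|g\|_r=O(\|M\|_l)$ when $\|M\|_l$ is small. We transfer this to the interval by Mather's rolling-up construction \cite{Ma}, keeping track of sizes.

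\begin{lemma}\label{lem:comm}
Let $K\subset I$ be a compact interval, and let $\delta>0$ be small. Every smooth diffeomorphism $f$ supported in $K$ with $\|f\|_l\le\delta^{2r+2}$ is a product of seven commutators of elements $g\in\Diff_c(I)$ with $\|g\|_r=O(\delta)$.
\end{lemma}

\begin{proof}
Conjugate by an affine map of slope $1/\delta$. Then $f$ is supported in $[0,L]$, where $L=|K|/\delta$, and $\|f\|_l\le\delta^{2r+1}$. Put $f^{(j)}=\mathsf T^jf\mathsf T^{-j}$ and
$$H_f=f^{(1)}f^{(2)}\cdots,\qquad M_f=\cdots f^{(-1)}f^{(0)}f^{(1)}\cdots .$$
Near any point only $O(1/\delta)$ factors act. The estimate $\|g_1g_2\|_l\le\|g_2\|_l+C_l\|g_1\|_l$, valid for $\|g_2\|_l\le1$, shows that $\|H_f\|_l$ and $\|M_f\|_l$ are $O(\delta^{2r})$. The map $M_f$ is periodic. The map $H_f$ is the identity on $x\le0$, equals $M_f$ on $x\ge L+2$, and satisfies $H_f\mathsf TH_f^{-1}=\mathsf Tf$.

Write $M_f=\mathsf T^\lambda[g,\mathsf T^\vartheta]$ by Herman's theorem. The translation $\mathsf T^\lambda$ is a commutator of two lifted M\"obius maps of size $O(|\lambda|^{1/2})$. Indeed, choose $X,Y\in\mathfrak{sl}(2,\R)$ whose bracket generates the rotations in the required direction. Then $[e^{sX},e^{sY}]=\exp(s^2[X,Y]+O(s^3))$ is conjugate, by an element near the identity, to the rotation by $\pm s^2+O(s^3)$.

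A periodic diffeomorphism $g$ near the identity is a product $g_1g_2$ of two periodic ones of comparable size, each supported in the integer translates of an interval of length less than $1$. One takes $g_1=\id+\xi\cdot(g-\id)$ for a fixed periodic cutoff $\xi$. Apply this to $g$ and to the two M\"obius maps. We obtain
$$M_f=m_1\cdots m_{12},\qquad\|m_i\|_r=O(\delta^r),$$
with each $m_i$ so supported. The factors fall into six pairs, and in each pair one member is conjugate by a translation to the inverse of the other.

Let $\til m_i$ equal $m_i$ on just one of its supporting intervals, and the identity elsewhere. Choose these twelve intervals in a fixed bounded part of $[0,\infty)$, ordered from right to left, with gaps at least $2$. Put $\til f=\til m_1\cdots\til m_{12}$. Its factors commute, so $\til f$ is a product of six commutators $[\til m_i,\mathsf T^{c_i}]$ with $c_i=O(1)$.

For $i<i'$, the supports of $\til m_i^{(j)}$ and $\til m_{i'}^{(j')}$ can meet only if $j<j'$. We may therefore regroup the factors of $M_{\til f}$, and find $M_{\til f}=m_1\cdots m_{12}=M_f$. So $H=H_fH_{\til f}^{-1}$ is supported in $[0,L+O(1)]$, and $\|H\|_r=O(\delta^r)$. It conjugates $\mathsf T\til f$ to $\mathsf Tf$, which means that
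$$f=[\mathsf T^{-1},H]\cdot H\til fH^{-1}.$$
This is a product of seven commutators.

Undoing the affine conjugation multiplies $C^r$ sizes by at most $\delta^{1-r}$, and turns $\mathsf T^c$ into the translation by $c\delta$. Replace this translation by the time $c\delta$ flow of a fixed field in $C_c^\infty(I)$ equal to $1$ near $K$. For small $\delta$ this does not change the commutators.
\end{proof}

\begin{proof}[Proof of Lem.\ref{lem:deep}]
Let $w\in\mathbf F_m$ with $m>3r(2r+2)$. For large $k$, apply Lem.\ref{lem:comm} to $w_{2^{-k}}$ with $\delta=8^{-rk}$. For the finitely many other $k$, use the perfectness of $\Diff_c(I)$. It follows that $\mathbf w\in[N,N]$.

Let $x\in\mathbf F$, and write $\mathbf x=(x_k)$. The maps $x_k^{\pm1}$ are bounded in $C^{r+1}$, so $\mathbf x$ normalizes $N$. Let $\wh x$ be a lift of $\rho(x)$. For $\mathbf g\in N$ define real numbers $d(\mathbf g)$ and $d_k(\mathbf g)$ by
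\begin{align*}
\wh x\,s(\rho(\mathbf g))\,\wh x^{-1}&=s\big(\rho(\mathbf x\mathbf g\mathbf x^{-1})\big)+d(\mathbf g),\\
s(x_k)\,s(g_k)\,s(x_k)^{-1}&=s(x_kg_kx_k^{-1})+d_k(\mathbf g).
\end{align*}
Then $d_k(\mathbf g)=B(x_k,g_k)-B(x_kg_kx_k^{-1},x_k)=O(8^{-rk})$, so $D=d-\sum_k4^kd_k$ is defined on $N$. We have
$$d(\mathbf g\mathbf h)-d(\mathbf g)-d(\mathbf h)=B\big(\rho(\mathbf x\mathbf g\mathbf x^{-1}),\rho(\mathbf x\mathbf h\mathbf x^{-1})\big)-B\big(\rho(\mathbf g),\rho(\mathbf h)\big),$$
and the corresponding identity for each $d_k$. By Lem.\ref{lem:rho}, $D:N\to\R$ is a homomorphism, and so $D(\mathbf w)=0$.

By the definitions, $\psi(xwx^{-1})=\psi(w)+d(\mathbf w)$ and $\psi_{2^{-k}}(xwx^{-1})=\psi_{2^{-k}}(w)+d_k(\mathbf w)$. Hence
$$\chi([x,w])=\chi(xwx^{-1})-\chi(w)=D(\mathbf w)=0 .$$
These commutators generate $\mathbf F_{m+1}$.
\end{proof}

\end{document}
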